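# Alternative stable states and abrupt extinction in the Staver–Levin forest model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Staver–Levin model each site of $\mathbb Z^d$ holds grass, a sapling or a tree, and saplings mature slowly where grass is plentiful. The mean-field ODE can have two stable equilibria, forest and savanna, and the usual expectation is that only one of them survives in the spatial model. We show that in $d\ge2$, for almost all rates, there is an interval of fire thresholds in which both survive as stationary distributions once the range is large. When the savanna equilibrium is pure grassland, an infinite forest persists in this interval although every finite forest dies out. We also study the exact critical mortality at a fixed range. The transition there is always sharp. In the regime just described it is discontinuous in the sense that the exponential rate of extinction jumps from zero to a positive value.

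## 1. Introduction

Staver, Archibald and Levin [16] proposed that forest and savanna are alternative stable states, separated by a feedback between grass and fire. In their model, analyzed in [17], the fractions $G,S,T$ of land under grass, saplings and trees satisfy $G+S+T=1$ and

$$\frac{dS}{dt}=\beta GT-(\omega(G)+\mu)S,\qquad \frac{dT}{dt}=\omega(G)S-\nu T. \tag{1}$$

Durrett and Zhang [9] introduced the corresponding particle system $\xi_t:\mathbb Z^d\to\{0,1,2\}$, with $0=$ grass, $1=$ sapling and $2=$ tree. If $f_i(x,L)$ is the fraction of $x+[-L,L]^d$ in state $i$, the transitions at $x$ are

- $0\to1$ at rate $\beta f_2(x,L)+h$,
- $1\to2$ at rate $\omega(f_0(x,\kappa L))$,
- $1\to0$ at rate $\mu$, and $2\to0$ at rate $\nu$.

Here $\mu\ge\nu>0$. The term $h\in[0,1]$ is an immigration of seeds that we have added. It is $0$ except in Theorem 1. As in [9], we take

$$\omega(G)=\begin{cases}\omega_0,&G<1-\delta_0,\\ \omega_1,&G\ge1-\delta_0,\end{cases}\qquad \omega_0>\omega_1\ge0 .$$

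Durrett and Zhang gave sufficient conditions for survival when $L$ is large. They left open whether the feature for which (1) was designed, its two stable states, is present in the particle system.

The standard answer is no. In the classification of Durrett and Levin [8, 7], when the ODE is bistable, a front between the two equilibria moves and one of them takes over. Ma and Durrett [14] argued in this way for a forest–savanna model, and turned to spatial heterogeneity to explain why both biomes are seen. We will show that in the model of [9] both can be stable in a homogeneous environment.

To state the result we need some notation. For $i=0,1$ let

$$c_i=\frac{\nu(\mu+\omega_i)}{\nu+\omega_i},\qquad p_i=\frac{\omega_i}{\nu+\omega_i},\qquad R_i=\frac{\beta p_i}{c_i},\qquad \rho_i=\Big(p_i-\frac{c_i}{\beta}\Big)_+ .$$

Consider one site that receives seeds at rate $A$ and whose sapling matures at rate $\omega_i$. In equilibrium it is occupied with probability $A/(A+c_i)$, and holds a tree with probability $p_iA/(A+c_i)$. When $\omega\equiv\omega_i$, the stable equilibrium of (1) has tree density $\rho_i$, which is positive exactly when $R_i>1$. We call $\rho_0$ *forest* and $\rho_1$ *savanna*.

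Now impose the rate $\omega_0$ on one side of a hyperplane with unit normal $n$, and $\omega_1$ on the other. Let $(c(z),p(z))$ equal $(c_0,p_0)$ for $z\le0$ and $(c_1,p_1)$ for $z>0$. For $A:\mathbb R\to[0,\infty)$ put

$$u[A](z)=\frac{A(z)}{A(z)+c(z)},\qquad v[A](z)=p(z)\,u[A](z).$$

Let $X=n\cdot Y$, where $Y$ is uniform on $[-1,1]^d$. The equilibrium seed rain across the hyperplane solves

$$A=\Phi[A],\qquad \Phi[A](z)=\beta\,E\,v[A](z+X). \tag{2}$$

If $R_0>1$, then (2) has exactly one nonzero nonincreasing solution $A^n$ (Lemma 2.1). The cover seen by a site on the hyperplane is

$$\delta(n)=E\,u[A^n](\kappa X),$$

and we let $\delta_-=\inf_n\delta(n)$ and $\delta_+=\sup_n\delta(n)$.

**Theorem 1.** *Suppose $R_0>1$ and*
$$\delta_-<\delta_0<\delta_+. \tag{3}$$
*For each $\vartheta>0$ there are $h_0>0$ and $L_0$ such that, if $0\le h\le h_0$ and $L\ge L_0$, there are two translation invariant stationary distributions whose tree densities are within $\vartheta$ of $\rho_0$ and $\rho_1$ respectively.*

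In particular, if $R_1>1$, the original model ($h=0$) has two different stationary distributions in which grass, saplings and trees all have positive density. The next result says that (3) is a real interval.

**Theorem 2.** *Let $d\ge2$ and $\kappa\ne1$. Among the rates $(\beta,\mu,\nu,\omega_0,\omega_1)$ with $R_0>1$, the inequality $\delta_-<\delta_+$ holds on an open set of full Lebesgue measure.*

The interval need not be short. If $\omega_1=0$ and $\kappa=2$, then as $\beta\to\infty$ the value of $\delta(n)$ tends to $3/4$ for an axis and to $7/8$ for a diagonal. For $R_1\neq1$ the numbers $\delta(n)$ are continuous in the rates (Lemma 5.1), so (3) is an open condition.

### 1.1. Abrupt extinction

Theorem 1 says nothing about the point at which the forest is lost. We now fix $L$, take $h=0$, and look at that point. Multiply both death rates by $m>0$, and let

$$\theta_t(m)=P(\xi_t(0)\ne0)$$

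for the process started from all trees. By attractiveness $\theta_t(m)$ decreases to a limit $\theta_\infty(m)$, which is positive if and only if there is a nontrivial stationary distribution. Define the critical mortality and the extinction rate by

$$m_c=\sup\{m:\theta_\infty(m)>0\},\qquad \alpha(m)=-\limsup_{t\to\infty}\frac1t\log\theta_t(m),$$

with $\sup\emptyset=0$. A first moment bound shows that $m_c<\infty$, and clearly $\alpha(m)=0$ for $m<m_c$.

**Theorem 3.** *For all $d$, $L$, $\kappa$, $\delta_0$ and all rates, $\alpha(m)>0$ whenever $m>m_c$.*

For the contact process the extinction rate tends to $0$ at the critical point (see [18]). This is the critical slowing down that accompanies a continuous transition. It is absent here.

**Theorem 4.** *Suppose $R_1<1<R_0$ and (3) holds. There are $a>0$ and $L_0$ such that for each $L\ge L_0$:*

*(i) $m_c>1$, but for every $m\ge1$ and every initial state with finitely many occupied sites,*
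$$\limsup_{t\to\infty}\frac1t\log P(\xi_t\not\equiv0)\le-a ;$$

*(ii) $\alpha(m)\ge a$ for every $m>m_c$. Thus $\alpha$ is discontinuous at $m_c$.*

When $\omega$ is constant the model is Krone's two-stage contact process [12]. For that process, survival from a finite set is equivalent to the existence of a nontrivial stationary distribution, as shown by Foxall [10]. By (i), the fire feedback destroys this equivalence. Sharpness for Krone's process and other additive systems was proved by Campailla and Swart [4], and for attractive probabilistic cellular automata by Hartarsky [11]. The Staver–Levin model is in neither class, but Theorem 3 is proved by the decision tree method used in [5, 11].

The idea that direction dependent front speeds can stabilize two phases on an open set of parameters is due to Toom [20]. See also Bennett and Grinstein [1], the work of Durrett and Gray described in [6], Bramson and Gray [3], and the simulations in [13]. The closest earlier work is by Bessonov and Durrett [2] on a long range quadratic contact process. They showed that a positive speed in one direction yields a stationary distribution, and asked whether a negative speed in one direction forces finite populations to die out. Here we answer that question for the Staver–Levin model, show that speeds of both signs do occur, and draw a conclusion at the exact critical point.

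Two limitations should be stated. First, Theorem 4 gives a jump in the extinction rate. We have not proved that the equilibrium density $\theta_\infty$ also jumps at $m_c$, although we expect that it does. Second, the effect depends on the shape of the neighborhoods. In $d=1$, or with Euclidean balls as in [14], $\delta(n)$ is constant and the interval (3) is empty.

### 1.2. Sketch of the proofs

(i) *Fronts.* If $\delta(n)>\delta_0$, a planar boundary with normal $n$ sees more cover than the threshold requires, so the forest advances. If $\delta(n)<\delta_0$, the savanna advances. We prove this by comparing the process with independent Markov chains whose rates follow a slowly moving profile. No hydrodynamic limit is needed, so the discontinuity of $\omega$ causes no trouble.

(ii) *Block construction.* Since $\delta(n)=\delta(-n)$, under (3) a bounded patch of either phase is squeezed between two advancing fronts of the other. Toom's theorem then gives both stationary distributions.

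(iii) *Dependence on direction.* The difference between $\delta$ on an axis and on a diagonal is analytic in the rates. It can be computed as $\beta\to\infty$, and there it is nonzero.

(iv) *Sharpness.* Restarting from all trees at a random time gives an algorithm that decides whether $\xi_t(0)=0$ and is unlikely to inspect any given part of the graphical representation.

(v) *The jump.* Because grass advances in the directions $\pm n$, an occupied site has two lines of ancestors that separate at linear speed, except on an event of probability $e^{-at}$. Two distant lines cost twice as much as one. This leads to $\alpha\ge\min(a,3\alpha/2)$, so $\alpha$ cannot lie in $(0,a)$.

Step (i) is carried out in Sections 2 and 3. Sections 4–7 contain steps (ii)–(v), and prove Theorems 1–4 in that order.

## 2. Stationary fronts

Fix $n$ and assume $R_0>1$. The variable $X$ is symmetric, and has a bounded density that is positive on $(-\|n\|_1,\|n\|_1)$ and zero outside the closure of this interval. Since $p_0>p_1$ and $c_0\le c_1$, the maps $u$, $v$ and $\Phi$ preserve order and take nonincreasing functions to nonincreasing functions. For bounded monotone $g$, the function $Eg(z+X)$ is Lipschitz.

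For $0<\varepsilon<1$, let $u_\varepsilon[A]$ and $v_\varepsilon[A]$ be $u[A]$ and $v[A]$ redefined to be $1$ on $z\le-1/\varepsilon$. Let $A^n$, $A^-_\varepsilon$ and $A^+_\varepsilon$ be the largest fixed points of the three maps

$$\Phi[A],\qquad (\Phi[A]-\varepsilon)_+\,1_{\{z\le1/\varepsilon\}},\qquad \beta\,E\,v_\varepsilon[A](z+X)+\varepsilon .$$

They are obtained by iterating from the constant $\beta+1$, so they are nonincreasing.

**Lemma 2.1.** *$A^n$ is the only nonzero nonincreasing solution of (2). Its limits at $-\infty$ and $+\infty$ are $\beta\rho_0$ and $\beta\rho_1$. As $\varepsilon\downarrow0$, we have $A^-_\varepsilon\uparrow A^n$ and $A^+_\varepsilon\downarrow A^n$ pointwise.*

*Proof.* We first find a subsolution. Let $g(z)=\min(1,\lambda\max(-z,0))$, and pick $\eta>0$ so small that $R'=R_0/(1+\eta/c_0)>1$. Then $\Phi[\eta g]\ge\eta R'Eg(z+X)$.

Take $\lambda$ small. For $-1/(2\lambda)\le z\le0$, convexity and monotonicity give $Eg(z+X)\ge\max(g(z),Eg(X))$, and $Eg(X)>0$. For $z\le-1/(2\lambda)$ we have $g(z)\ge1/2$ and $Eg(z+X)\ge g(z)-\lambda\sqrt d$. Hence $\Phi[\eta g]-\eta g$ is bounded away from $0$ on $z\le0$. It follows that $A^n\ge A^-_\varepsilon\ge\eta g$ for small $\varepsilon$.

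To prove uniqueness, let $A'$ be a nonzero nonincreasing solution. Write $A=A^n\ge A'$, $v=v[A]$ and $v'=v[A']$. If $J$ is the density of $X$, then

$$\int_{-M}^M(v'A-vA')\,dz=\beta\int_{-M}^M\int J(z-y)\{v'(z)v(y)-v(z)v'(y)\}\,dy\,dz .$$

By antisymmetry only $|y|>M$ contributes. Since $v$ and $v'$ have limits at $\pm\infty$, the right side tends to $0$ as $M\to\infty$. The integrand on the left is

$$\frac{p\,AA'(A-A')}{(A+c)(A'+c)}\ge0,$$

so it vanishes almost everywhere. Now $A'>0$ near $-\infty$, and (2) spreads this positivity to the whole set where $p>0$. So $v=v'$ almost everywhere, and $A=A'$.

The monotone limits of $A^\pm_\varepsilon$ are nonzero nonincreasing solutions of (2), so both equal $A^n$. Finally, the limits of $A^n$ at $-\infty$ and $+\infty$ solve $A=\beta p_iA/(A+c_i)$ with $i=0$ and $i=1$. The first limit is positive. The second is at least $\beta\rho_1$, because that constant is a subsolution. This identifies them. ∎

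Put

$$\gamma^-=A^-_\varepsilon(-\infty),\qquad \gamma^+=A^+_\varepsilon(+\infty).$$

By Lemma 2.1 and monotonicity, as $\varepsilon\downarrow0$,

$$\gamma^-\uparrow\beta\rho_0,\qquad \gamma^+\downarrow\beta\rho_1,\qquad E\,u[A^-_\varepsilon](\kappa X)\to\delta(n),\qquad E\,u_\varepsilon[A^+_\varepsilon](\kappa X)\to\delta(n). \tag{4}$$

## 3. Graphical representation and moving fronts

From now on space is divided by $L$, so that sites lie in $\mathbb Z^d/L$. We write $\|\cdot\|$ for the sup norm and $\Lambda=\max(1,\kappa)$. Let $a_t(x)$ be the rate of $0\to1$ at $x$, and let $b_t(x)$ be the fraction of occupied sites within distance $\kappa$ of $x$. Saplings mature at rate $\omega_0$ exactly when $b_t(x)>\delta_0$.

### 3.1. Graphical representation

Each site carries five independent Poisson processes of marks.

| Rate | Effect |
|---|---|
| $\nu$ | the site becomes $0$ |
| $\mu-\nu$ | $1\to0$ |
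| $\beta+1$ | $0\to1$, if a uniform label in $[0,\beta+1]$ is at most $a_{t-}(x)$ |
| $\omega_1$ | $1\to2$ |
| $\omega_0-\omega_1$ | $1\to2$, if $b_{t-}(x)>\delta_0$ |

Let $M_0$ be the total rate. Each mark acts in an order preserving way, so the construction couples all initial states monotonically.

A *schedule* gives each $(x,t)$ a deterministic birth rate in $[0,\beta+1]$ and a growth rate in $\{\omega_0,\omega_1\}$. It defines a chain $\zeta_t(x)$ that uses the marks at $x$, with the scheduled rates in place of the true ones. We use three facts.

**(a)** If $\zeta(x)\le\xi(x)$ just before a mark, and the scheduled rates are at most the true ones, then $\zeta(x)\le\xi(x)$ after it. The same holds with the inequalities reversed. The schedule $(0,\omega_1)$ is always a valid lower one, and $(\beta+1,\omega_0)$ a valid upper one.

**(b)** After a time $s$ with constant rates, the law of $\zeta(x)$ is within $e^{-\nu s}$ of equilibrium, since a mark of the first type erases the initial state.

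**(c)** Suppose the initial states of the chains are independent, and let $\eta>0$. For large $L$, the following holds with probability at least $1-e^{-cL^d}$: for all $\|x\|\le L$ and $t\le L$, the fraction of $\zeta_t$ in each state, in the boxes of radius $1$ and $\kappa$ about $x$, is within $\eta$ of its mean.

To check (c), note that chains at different sites are independent. Apply Hoeffding's inequality to these fractions on a time grid of mesh $\eta/(8M_0)$, and to the fraction of sites that have a mark between consecutive grid times.

### 3.2. Moving fronts

Call $(x,t)$ a *forest point* if $a_t(x)\ge\gamma^-$ and $b_t(x)>\delta_0$. Call it a *savanna point* if $a_t(x)\le\gamma^+$ and $b_t(x)\le\delta_0$.

**Lemma 3.1.** *Suppose $\delta(n)>\delta_0$ and $\varepsilon$ is small. There are $T,r,c>0$ such that for large $L$ there is an event $G$, determined by the marks in $\{\|x\|\le r\}\times[0,2T]$, with $P(G)\ge1-e^{-cL^d}$ and the following property. On $G$, if all points of*
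$$\{\|x\|\le r,\ n\cdot x\le-1-\sqrt d\}\times[0,T]$$
*are forest points, then so are all points of $\{\|x\|\le1\}\times[T,2T]$.*

*Proof.* Let $A=A^-_\varepsilon$, and let $w(z)=\omega_0$ for $z\le0$ and $w(z)=\omega_1$ for $z>0$. The rates $(A,w)$ produce the averages

$$P(z)=\beta\,E\,v[A](z+X),\qquad Q(z)=E\,u[A](z+\kappa X),$$

which are nonincreasing and Lipschitz. We have $P=A+\varepsilon$ wherever $A>0$, and $Q(0)>\delta_0$ by (4). So there are $\sigma,\eta>0$ and $K'$ such that

$$\begin{aligned}
P(z+\sigma)&\ge A(z)+\eta&&\text{if }A(z)>0,\\
Q(z+\sigma)&\ge\delta_0+\eta&&\text{if }z\le0,\\
P(z)&\ge\gamma^-+\eta&&\text{if }z\le-K'.
\end{aligned} \tag{5}$$

Choose $0<s\le t_0$ with $(\beta+1)(M_0s+e^{-\nu t_0})\le\eta/4$. Let

$$z_i=-1-\sqrt d-1/\varepsilon+i\sigma,\qquad D_t=\{\|x\|\le r-\Lambda t/s\},\qquad r=1+2\Lambda T/s .$$

Start all chains from $0$. During *stage* $i$, that is for $t\in[it_0,(i+1)t_0)$, give a site $x\in D_t$ the rates $(A,w)(n\cdot x-z_i)$. Give a site outside $D_t$ the rates $(0,\omega_1)$. Take $T\geq t_0$ so large that $z_{i-1}\ge\max(K',0)+\sqrt d$ in every stage $i$ that meets $[T,2T]$. Let $G$ be the event in (c), with accuracy $\eta/(4\beta+4)$, restricted to $x\in D_t$ and $t_0\le t\le2T$.

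Let $t$ be in a stage $i\ge1$, let $x\in D_t$, and let $y$ be within distance $\Lambda$ of $x$. Then $y\in D_{t-s}$. So, except with probability $M_0s$, the chain at $y$ agrees at time $t$ with the one obtained by ignoring the cutoff $D$. The rates of that chain increase from stage to stage. By (b), its law therefore dominates the equilibrium for stage $i-1$, up to an error $e^{-\nu t_0}$. Replacing lattice averages of monotone profiles by integrals costs $O(1/L)$. Thus on $G$ the quantities $a$ and $b$ computed from $\zeta_t$ satisfy

$$a\ge P(n\cdot x-z_{i-1})-3\eta/4,\qquad b\ge Q(n\cdot x-z_{i-1})-3\eta/4 . \tag{6}$$

We claim that $\zeta_t\le\xi_t$ for all $t\le2T$. Chains outside $D_0$ stay at $0$, so it is enough to consider the finitely many marks in $D_0$ in order and apply (a).

In stage $0$, the schedule differs from $(0,\omega_1)$ only where $n\cdot x\le-1-\sqrt d$. There it is at most $(\gamma^-,\omega_0)$, so it is valid by hypothesis. In a later stage, suppose $\zeta\le\xi$ just before a mark. Then (6) holds for $\xi$ as well, and the first two lines of (5) show that the schedule is valid at that mark. This proves the claim.

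Finally, (6), (5) and the choice of $T$ give the conclusion. ∎

**Lemma 3.2.** *Suppose $\delta(n)<\delta_0$, $\varepsilon$ is small, and $h$ is small enough.*

*(i) Lemma 3.1 holds with savanna points in place of forest points, and with $n\cdot x\ge1+\sqrt d$ in the hypothesis.*

*(ii) There are $V,C,c>0$ with the following property for large $L$. Let $\ell,T\le\sqrt L$, and suppose $\xi_0=0$ on $\{\|x\|\le2\ell+C(T+1),\ n\cdot x\ge z_*\}$. Then with probability at least $1-e^{-cL^d}$,*
$$b_t(x)\le\delta_0\quad\text{whenever } t\le T,\ \|x\|\le2\ell,\ n\cdot x\ge z_*+C-Vt .$$

*Proof.* We reverse the inequalities in the last proof. Let $A=A^+_\varepsilon$, and define $P$ and $Q$ using $v_\varepsilon$ and $u_\varepsilon$. Then $P=A-\varepsilon$ and $Q(0)<\delta_0$. So for suitable $\sigma,\eta,K'$,

$$P(z-\sigma)\le A(z)-\eta\ \text{ for all }z,\qquad Q(z-\sigma)\le\delta_0-\eta\ \text{ for }z\ge0,\qquad P(z)\le\gamma^+-\eta\ \text{ for }z\ge K' .$$

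Suppose $h\le\eta/4$, and let $z_i=z_*+1/\varepsilon-i\sigma$. In stage $i$:

- a chain with $n\cdot x-z_i\le-1/\varepsilon$ is held at $2$;
- any other chain in $D_t$ has the rates $(A,w)(n\cdot x-z_i)$;
- the remaining chains have the rates $(\beta+1,\omega_0)$.

Without the cutoff $D$, the schedule at each site decreases from stage to stage. As before, on the event in (c), for $i\ge1$ and $x\in D_t$,

$$a\le P(n\cdot x-z_{i-1})+\eta,\qquad b\le Q(n\cdot x-z_{i-1})+3\eta/4 \tag{7}$$

for the quantities computed from $\zeta_t$. These bounds make the schedule a valid upper one as long as $\xi\le\zeta$.

For (i), take $z_*=1+\sqrt d$ and start all chains from $2$. In stage $0$ the schedule of the chains that are not held is at least $(\gamma^+,\omega_1)$, so it is valid by hypothesis. The proof ends as before.

For (ii), take $r=2\ell+\Lambda T/s$. Start from $0$ the chains that are not held and lie within distance $\Lambda$ of $D_0$, and start all others from $2$. Then $\xi_0\le\zeta_0$ if $C$ is large. A chain started from $0$ is stochastically below its equilibrium, so (7) also holds in stage $0$, with $z_{-1}=z_0+\sigma$. Hence $\xi\le\zeta$ up to time $T$, and $b_t(x)\le\delta_0$ for $x\in D_t$ with $n\cdot x\ge z_i$. This gives (ii) with $V=\sigma/t_0$. ∎

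**Remark 3.3.** Both proofs also work with a single growth rate, if every condition on $b$ is dropped. Scheduling $\omega_1$ everywhere is always a valid lower bound. When $R_1>1$, this gives a version of Lemma 3.1 for the condition $a\ge\gamma$, with $\gamma$ as close to $\beta\rho_1$ as we like. In the same way, scheduling $\omega_0$ everywhere gives a version of Lemma 3.2(i) for the condition $a\le\gamma$, with $\gamma$ close to $\beta\rho_0$.

## 4. Block construction and the proof of Theorem 1

We use Toom's stability theorem [20]; see [19] for a recent account. Let $\varphi$ be a monotone, finite range, translation invariant map of $\{0,1\}^{\mathbb Z^d}$ that removes every finite set of $0$'s in finitely many iterations. Then for each $\vartheta'>0$ there is an $\epsilon_0>0$ with the following property. Suppose $Z_k(z)$, $k\ge-1$, is a random field with $Z_{-1}\equiv1$, and that for every finite set $S$,

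$$P\big(Z_k(z)\ne\varphi(Z_{k-1})(z)\text{ for all }(z,k)\in S\big)\le\epsilon_0^{|S|}. \tag{8}$$

Then $P(Z_k(z)=0)\le\vartheta'$ for all $(z,k)$.

Given $n$ and $R$, let

$$N^\pm=\{y\in\mathbb Z^d:\|y\|\le R,\ \pm n\cdot y\ge1\}.$$

Let $\varphi(Z)(z)=1$ if $Z\equiv1$ on $z+N^+$ or on $z+N^-$, and let $\varphi(Z)(z)=0$ otherwise. Each iteration lowers the maximum of $n\cdot z$ over the $0$'s by at least $1$, and raises the minimum by at least $1$. So Toom's theorem applies to $\varphi$.

*Proof of Theorem 1.* Pick $n$ with $\delta(n)>\delta_0$. Start $\xi_0$ from the product measure whose marginal is the single site equilibrium for the rates $(\beta\rho_0,\omega_0)$. Say that $(z,k)$ is *good* if all points of $\{\|x-z\|\le1\}\times[kT,(k+1)T]$ are forest points.

Take $R\ge r+1$. For $k\ge1$, let $G(z,k)$ be the intersection of the translates of the events in Lemma 3.1 for $n$ and $-n$. On $G(z,k)$, the site $(z,k)$ is good provided all of $z+N^+$, or all of $z+N^-$, is good at level $k-1$.

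For $k=0$, repeat the proof of Lemma 3.1 with the constant schedule $(\gamma^-,\omega_0)$ inside $D_t$, starting the chains from $\xi_0$. Their initial law dominates the equilibrium for this schedule. That equilibrium produces the averages $P(-\infty)=\gamma^-+\varepsilon$ and $Q(-\infty)>\delta_0$. So the analogue of (6) holds from time $0$. We obtain an event $G(z,0)$ of probability at least $1-e^{-cL^d}$ on which $(z,0)$ is good. It depends only on the marks and initial states within a bounded distance of $z$.

Define $Z_{-1}\equiv1$ and $Z_k(z)=\varphi(Z_{k-1})(z)\,1_{G(z,k)}$. By induction, $(z,k)$ is good whenever $Z_k(z)=1$. The events $G(z,k)$ have a range of dependence that is bounded in $L$, and their probabilities tend to $1$. Hence (8) holds for large $L$, and

$$P(a_t(0)\ge\gamma^-)\ge1-\vartheta'\quad\text{for all }t .$$

By translation invariance the tree density is $(Ea_t(0)-h)/\beta$. By (4), it is at least $\rho_0-\vartheta$ at all times if $\varepsilon$, $\vartheta'$ and $h$ are small. The same argument with Remark 3.3 shows that it is at most $\rho_0+\vartheta$. The process is Feller, so any limit point of the Cesàro averages of its laws is a translation invariant stationary distribution, and it satisfies the same bounds.

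For the second distribution, pick $n$ with $\delta(n)<\delta_0$, and start from the product measure for the rates $(\beta\rho_1,\omega_1)$. Repeat the argument with savanna points and Lemma 3.2(i). At level $0$, use the constant schedule $(\gamma^+,\omega_1)$, whose equilibrium dominates the initial law and produces the averages $\gamma^+-\varepsilon$ and $Q(+\infty)<\delta_0$. This bounds the tree density by $\rho_1+\vartheta$. The lower bound $\rho_1-\vartheta$ follows from Remark 3.3 if $R_1>1$, and is trivial otherwise. ∎

## 5. Proof of Theorem 2

**Lemma 5.1.** *Fix $n$ and $\kappa$. Near any rates with $R_0>1$ and $R_1\ne1$, including those with $\omega_1=0$ or $\mu=\nu$, the number $\delta(n)$ is the restriction of an analytic function of the rates.*

*Proof.* Let $A=A^n$. The derivative of $\Phi$ at $A$ is the positive operator

$$\mathcal Lg(z)=\beta\,E\Big[\frac{p\,c\,g}{(A+c)^2}(z+X)\Big],$$

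and

$$(A-\mathcal LA)(z)=\beta\,E\Big[\frac{pA^2}{(A+c)^2}(z+X)\Big]\ge0. \tag{9}$$

We claim there is a $g$, bounded away from $0$ and $\infty$, with $\inf(g-\mathcal Lg)>0$.

If $R_1>1$, then $A\ge\beta\rho_1>0$, and $g=A$ works.

If $R_1<1$, choose $z_0<\|n\|_1$ with $R_0P(X\ge z_0)+R_1<1$. Then $1-\mathcal L1$ is bounded away from $0$ on $z\ge z_0$. The right side of (9) is bounded away from $0$ on $z\le z_0$, since $A\ge A(0)>0$ on $(-\infty,0]$. So $g=A+\epsilon$ works for small $\epsilon>0$.

Thus $\mathcal L$ has norm less than $1$ for the norm $\sup|\cdot|/g$. For all complex rates close to the given ones, $\Phi$ is therefore a contraction of a small ball around $A$. Its iterates from $A$ are analytic in the rates and converge uniformly, so the fixed point is analytic. For admissible real rates the iterates are nonnegative and nonincreasing, so by Lemma 2.1 the fixed point is $A^n$ for those rates. The result follows from the formula for $\delta(n)$. ∎

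Let $\Delta=\delta(e_1)-\delta((e_1+e_2)/\sqrt2)$. Inside $\{\mu>\nu>0,\ \omega_0>\omega_1>0\}$, the two open sets $\{R_1>1\}$ and $\{R_1<1<R_0\}$ are connected. Together they cover $\{R_0>1\}$ up to a null set. By Lemma 5.1, it suffices to show that $\Delta$ is not identically zero on either of them.

We let $\beta\to\infty$ with the other rates fixed. If $\omega_1>0$, then $A^n\ge\beta\rho_1\to\infty$. If $\omega_1=0$, monotonicity and (2) give

$$A^n(0)\ge\frac{\beta p_0}{2}\,\frac{A^n(0)}{A^n(0)+c_0},$$

so $A^n(0)\to\infty$. In both cases $v[A^n]\to p$ uniformly, and hence

$$A^n(z)/\beta\to p_1+(p_0-p_1)P(X>z)\quad\text{uniformly in }z. \tag{10}$$

Let $W=P(X'>\kappa|X|\mid X)$, where $X'$ is an independent copy of $X$. Suppose first that $\omega_1>0$, or that $\omega_1=0$ and $\kappa<1$. Then the limit in (10) is bounded away from $0$ on the range of $\kappa X$. Since $1-u[A^n]=c/(A^n+c)$,

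$$\beta(1-\delta(n))\to\frac{c_0}2E\frac1{p_0-(p_0-p_1)W}+\frac{c_1}2E\frac1{p_1+(p_0-p_1)W}. \tag{11}$$

For the diagonal, $U=|X|/\sqrt2$ has density $2(1-y)$ on $[0,1]$, and $2W=(1-\kappa U)_+^2$. For the axis, $|X|$ is uniform, so it can be realized as $2U-U^2$, and then $2W=(1-2\kappa U+\kappa U^2)_+$. Now

$$(1-\kappa U)^2-(1-2\kappa U+\kappa U^2)=\kappa(\kappa-1)U^2 .$$

So when $\kappa\ne1$, the two versions of $W$ are almost surely ordered, and differ with positive probability. The last expectation in (11) is therefore different for the two directions.

Varying $\mu$ changes $c_1/c_0$ strictly monotonically, and leaves $p_0$ and $p_1$ fixed. Hence the two limits in (11) differ for all but at most one value of $\mu$, and then $\Delta\ne0$ for large $\beta$.

It remains to consider $\omega_1=0$ and $\kappa>1$. Here $A^n$ vanishes on $z\ge\|n\|_1$, so (10) gives $\delta(n)\to P(\kappa X<\|n\|_1)$. This limit is $1-\frac12(1-1/\kappa)$ for the axis and $1-\frac12(1-1/\kappa)^2$ for the diagonal. Again $\Delta\ne0$ for large $\beta$.

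The cases with $\omega_1>0$ give points of $\{R_1>1\}$ where $\Delta\ne0$. By continuity, the cases with $\omega_1=0$ give such points of $\{R_1<1<R_0\}$. ∎

## 6. Proof of Theorem 3

We use two known results.

**The OSSS inequality** [15]. Let $F$ be a $\{0,1\}$-valued function of finitely many independent variables. Suppose a randomized algorithm determines $F$ by inspecting the variables one at a time, and inspects each of them with probability at most $\varrho$. Then
$$\operatorname{var}F\le\varrho\sum_eP(F\text{ changes when variable }e\text{ is resampled}).$$

**Lemma 3.1 of** [5]. Let $g_k$ be a convergent sequence of increasing differentiable functions from $[0,y_0]$ to $[0,1]$, with $g_k'\ge kg_k/\sum_{j<k}g_j$ for $k\geq1$. Then there is a $y_1\in[0,y_0]$ such that $g_k(y)$ decays exponentially in $k$ for $y<y_1$, and $\lim_kg_k(y)\ge y-y_1$ for $y>y_1$.

In this section constants may depend on $L$, and $m$ ranges over a compact subset of $(0,\infty)$. We first work on a large torus. Fix an integer $k\geq1$, let $F=1\{\xi_k(0)\ne0\}$ for the process started from all trees, and let $\Sigma_k=\sum_{j<k}\theta_j$. Cut $[0,k]$ into intervals of length $1/N$. Our variables are the *cells*, each consisting of the marks at one site during one interval.

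*The algorithm.* Choose $j$ uniformly from $\{0,\dots,k-1\}$, and run the process from all trees at time $j$. A mark has no effect unless some site within distance $1$ is occupied. So we proceed chronologically, and inspect a cell only when such a site is occupied during its interval. If the origin is vacant at time $k$ in this run, then $F=0$ by monotonicity. Otherwise we inspect all the cells.

Given $j$, a cell starting at time $s$ is inspected with probability at most

$$C(\theta_{s-j}+1/N)1_{\{s\ge j\}}+\theta_{k-j}.$$

Averaging over $j$ gives $\varrho\le C(\Sigma_k/k+1/N)$.

*The influences.* Multiply the rates of the birth and growth marks by $\lambda$, and write $\theta_t(\lambda,m)$. Adding one of these marks can only increase $F$, and adding a death mark can only decrease it. A cell contains two or more marks with probability $O(N^{-2})$. So by Russo's formula for Poisson processes, the sum in the OSSS inequality is at most

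$$2(\partial_\lambda\theta_k-m\,\partial_m\theta_k)+O(1/N),$$

evaluated at $\lambda=1$.

A change of time scale gives $\theta_t(\lambda,m)=\theta_{\lambda t}(1,m/\lambda)$. Since $\theta_t$ is nonincreasing in $t$, this implies $\partial_\lambda\theta_k\le-m\,\partial_m\theta_k$ at $\lambda=1$. Also $1-\theta_k\ge c$, because the last mark at the origin may be a death. Letting $N\to\infty$, we obtain

$$-\partial_m\theta_k\ge c\,\frac{k}{\Sigma_k}\,\theta_k . \tag{12}$$

The constant does not depend on the torus. For fixed $k$, the probability that a mark at distance $y$ from the origin can influence $F$ is exponentially small in $y$. So $\theta_k$ and $\partial_m\theta_k$ converge locally uniformly as the torus grows, and (12) holds on $\mathbb Z^d/L$.

Given $m>m_c$, choose $m_c<m_1<m<m_2$. Apply the lemma from [5] on $[m_1,m_2]$, in the variable $y=c(m_2-m)$. Since $\theta_\infty=0$ on this interval, $y_1=y_0$. Thus $\theta_k(m)$ decays exponentially. ∎

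## 7. Proof of Theorem 4

Fix $n$ with $\delta(n)<\delta_0$. We use large blocks, so that a block can be completely empty with high probability. With $V$ from Lemma 3.2(ii), let

$$T=K\log L,\qquad \ell=\frac{VT}{10\sqrt d},\qquad B_z=\ell z+[-\ell/2,\ell/2)^d .$$

The sets $N^\pm$ are as in Section 4.

**Lemma 7.1.** *Let $m=1$. There are $K$, $R$ and $c_*>0$ such that the following holds for large $L$, with $q=e^{-c_*T}$.*

*(i) If $\xi_0=0$ on the blocks $B_y$ with $y\in N^+$, or on those with $y\in N^-$, then $P(\xi_T\not\equiv0\text{ on }B_0)\le q^2$.*

*(ii) If $\xi_0=0$ on the blocks $B_y$ with $\|y\|\le jR$, where $j\ge1$, then $P(\xi_T\not\equiv0\text{ on }B_0)\le q^{2j}$.*

*Proof.* (i) By symmetry we consider $N^+$. For large $R$, Lemma 3.2(ii) applies with $z_*=(1+\sqrt d)\ell$. Let $H=\{\|x\|\le2\ell\}$, and let $\tau$ be the first time $t\ge T/2$ at which $b_t>\delta_0$ somewhere in $H$. By the choice of $\ell$, we have $P(\tau\le T)\le e^{-cL^d}$.

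Put $y_i(x,t)=P(\xi_t(x)=i,\ \tau>t)$, and let a bar denote the average over the box of radius $1$. For $x\in H$ and $t\ge T/2$,

$$\partial_ty_1\le\beta\bar y_2-(\mu+\omega_1)y_1,\qquad \partial_ty_2\le\omega_1y_1-\nu y_2 .$$

Since $R_1<1$, there are $w_1,w_2\ge1$ and $\lambda,\chi>0$ with

$$\beta e^\chi w_2-(\mu+\omega_1)w_1\le-\lambda w_1,\qquad \omega_1w_1-\nu w_2\le-\lambda w_2 .$$

Then

$$w_i\Big(e^{-\lambda(t-T/2)}+e^{-2\chi\ell}\sum_{k=1}^d2\cosh(\chi x_k)\Big)$$

is a supersolution of this cooperative system. It is at least $1$ outside $H$ and at time $T/2$, so it bounds $y_i$. Summing over $B_0$,

$$P(\xi_T\not\equiv0\text{ on }B_0)\le e^{-cL^d}+C(\ell L+1)^d\big(e^{-\lambda T/2}+e^{-\chi\ell}\big).$$

Let $4c_*=\min(\lambda/2,\ \chi V/(10\sqrt d))$ and $K=d/c_*$. Then $L^d=e^{c_*T}$, and the bound is at most $q^2$ for large $L$.

(ii) The function $y(x,t)=P(\xi_t(x)\ne0)$ satisfies

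$$\partial_ty\le\beta\bar y. \tag{13}$$

Hence $y(x,T)\le e^{e\beta T-jR\ell}\sum_k2\cosh x_k$. Sum over $B_0$ and take $R$ large. ∎

We now define a *defect* $D(z,k)$, using only the marks between times $(k-1)T$ and $kT$.

- Start the $m=1$ process at time $(k-1)T$, with the blocks in $z+N^+$ empty and trees everywhere else. Do the same with $z+N^-$. If $B_z$ is empty at time $kT$ in both runs, let $D(z,k)=0$.
- Otherwise, let $D(z,k)$ be the least $j\ge1$ such that $B_z$ is empty at time $kT$ when we start with the blocks $B_y$, $\|y-z\|\le jR$, empty and trees everywhere else.

By Lemma 7.1, $P(D(z,k)\ge j)\le q^j$ for $j\ge1$. Defects at different levels $k$ are independent.

For $m\ge1$, construct the process by adding death marks. Call $(z,k)$ *occupied* if $\xi_{kT}\not\equiv0$ on $B_z$. By monotonicity, for every initial state and every occupied $(z,k)$ with $k\geq1$:

- if $D(z,k)=0$, then both $z+N^+$ and $z+N^-$ contain a site that is occupied at level $k-1$;
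- if $D(z,k)=j\ge1$, then some site within distance $jR$ of $z$ is occupied at level $k-1$.

**Lemma 7.2.** *There is an $a\in(0,1]$ such that the following holds for large $L$, all $m\ge1$ and all initial states. For each $(z,M)$, outside an event of probability $e^{-aMT}$, if $(z,M)$ is occupied then there are two sequences of occupied sites $(z^\pm_i,M-i)$, $0\le i\le M$, with $z_0^\pm=z$, such that*
$$\sum_i\|z^\pm_{i+1}-z^\pm_i\|\le2RM,\qquad n\cdot(z_i^+-z_i^-)\ge M/4\quad\text{for all }i\ge M/4 .$$

*Proof.* Call $z=z_0,z_1,\dots,z_M$ a *path* if $\|z_{i+1}-z_i\|\le R\max(1,D_i)$ for each $i<M$, where $D_i=D(z_i,M-i)$. Since the levels are independent, for $q\le1/4$,

$$E\sum_{\text{paths}}q^{-\frac12\sum_iD_i}\le\Big(\sum_{j\ge0}\big(2R\max(1,j)+1\big)^dq^{j/2}\Big)^M\le C_0^M,$$

where $C_0$ does not depend on $L$. Let $\epsilon=1/(8+8R\sqrt d)$. The probability that some path has $\sum_iD_i\ge\epsilon M$ is at most $C_0^Mq^{\epsilon M/2}$. For large $L$ this is at most $e^{-aMT}$, where $a=\min(1,c_*\epsilon/4)$.

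Suppose there is no such path. Build $z^\pm$ by moving to an occupied site of $z_i^\pm+N^\pm$ when the defect is $0$, and to an occupied site within distance $RD_i$ otherwise. Both sequences are paths, so each has length at most $R(1+\epsilon)M$. Moreover,

$$\pm n\cdot(z_i^\pm-z)\ge i-(1+R\sqrt d)\,\epsilon M=i-M/8,$$

which gives the result. ∎

*Proof of Theorem 4(i).* Pick $n'$ with $\delta(n')>\delta_0$. By Lemma 5.1, this inequality and $R_0>1$ still hold for some fixed $m_1>1$. The first part of the proof of Theorem 1 uses nothing else, and shows that $\theta_\infty(m_1)>0$ for large $L$. So $m_c>1$.

Now suppose $\xi_0$ vanishes outside $\{\|x\|\le r_0\}$. By (13),

$$P(\xi_t(x)\ne0)\le e^{e\beta t+r_0-\|x\|}.$$

So at time $t=MT$, the probability of an occupied site beyond distance $r_0+(e\beta+2)t$ is $O(e^{-t})$.

There are $O(M^d)$ blocks within that distance. For large $M$, the two sequences in Lemma 7.2 cannot both end in the initial set, since their endpoints are at least $M/4$ apart in the direction $n$. Thus

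$$P(\xi_{MT}\not\equiv0)=O(M^de^{-aMT}).$$

The survival probability is nonincreasing in $t$, so (i) follows. ∎

*Proof of Theorem 4(ii).* Fix $L$ and $m>m_c$, and write $\alpha=\alpha(m)$. By Theorem 3, $\alpha>0$. Suppose that $\alpha<a$.

Let $S$ be a large multiple of $T$, and tile space by cubes of side $S$. For a cube $\Gamma$, let $E(\Gamma,i)$ be the event that the process restarted from all trees at time $(i-1)S$ has an occupied site in $\Gamma$ at time $iS$. Then

$$P(E(\Gamma,i))\le(SL+1)^d\,\theta_S .$$

Counting chains of marks shows that there is a $C_1$, independent of $S$, such that this event is decided by the marks within distance $C_1S$ of $\Gamma$, except with probability $e^{-3S}$. Recall that $\alpha<1$. So if $S$ is large and the cubes $\Gamma,\Gamma'$ are more than $2C_1S$ apart,

$$P\big(E(\Gamma,i)\cap E(\Gamma',i)\big)\le e^{-1.8\,\alpha S}. \tag{14}$$

Events with different values of $i$ are independent.

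Start from all trees, let $t=IS=MT$ with $I$ large, and suppose $\xi_t(0)\ne0$. Outside an event of probability $e^{-at}$, Lemma 7.2 gives two sequences of occupied blocks. At the times $iS$ with $1\le i\le3I/4$, choose an occupied site in each of the two blocks, and let $\Gamma_i$ and $\Gamma_i'$ be the cubes containing them.

By monotonicity, $E(\Gamma_i,i)$ and $E(\Gamma_i',i)$ both occur. The two cubes are at a distance of order $M\ell$, which exceeds $2C_1S$ when $I$ is large.

Each sequence of blocks starts at the origin and has total length at most $2RM\ell=O(IS)$. Measured in units of $S$, each sequence of cubes therefore has total length $O(I)$. So there are at most $C_2^I$ possibilities for the pair, where $C_2$ does not depend on $S$. By (14),

$$\theta_{IS}\le e^{-aIS}+C_2^I\exp\big(-1.8\,\alpha S\lfloor3I/4\rfloor\big).$$

Letting $I\to\infty$, and using the monotonicity of $\theta_t$, we get

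$$\alpha\ge\min\Big(a,\ 1.35\,\alpha-\frac{\log C_2}{S}\Big).$$

For large $S$ both terms on the right exceed $\alpha$. This contradiction shows that $\alpha\ge a$. ∎
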